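\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SM}{\underline{\mathsf{SM}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{The Chern-Gauss-Bonnet Theorem via a Gaussian Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chern-Gauss-Bonnet Theorem and of its formulation in terms of the $0|2$-dimensional sigma model. For a metric induced from Euclidean space, the partition function is the degree of an explicit map. An elementary formula of Nash shows that every metric is a limit of induced ones.
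\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Outline of Results}

This paper derives the Chern-Gauss-Bonnet theorem from one Jacobian determinant and one Gaussian integral. We state the results in the form given to them by Berwick-Evans~\cite{BE}. Let $(X,g)$ be a closed Riemannian $n$-manifold, orientable or not, and let $h\in C^\infty(X)$. The fields of the $0|2$-sigma model are the maps $\Phi\colon\R^{0|2}\to X$, and they form a supermanifold $\SM(\R^{0|2},X)$. The action and the partition function are
$$
\cS_h(\Phi)=\int_{\R^{0|2}}\Big(\frac12\|T\Phi\|^2-\Phi^*h\Big),\qquad
Z_X(g,h)=(2\pi)^{-n/2}\int_{\SM(\R^{0|2},X)}\exp(-\cS_h).
$$
Both integrals, with their normalizations, are written out in Section~\ref{sec:sigma}.

\begin{thm}\label{thm1}
For every metric $g$ we have $Z_X(g,0)=\chi(X)$. Integrating $\exp(-\cS_0)$ along the fibers of $\SM(\R^{0|2},X)\to X$ gives the Pfaffian density $\Pf(R)$ of the Levi-Civita curvature.
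\end{thm}

With a potential, the partition function counts critical points, and it does so at every value of the coupling.

\begin{thm}\label{thm2}
If $h$ is a Morse function, then $Z_X(g,\lambda h)=\Ind(\nabla h)$ for all $\lambda\in\C$. In particular this is the limit as $\lambda\to\infty$.
\end{thm}

\begin{thm}\label{thm3}
The partition function $Z_X(g,h)$ takes the same value for all metrics $g$ and all smooth functions $h$.
\end{thm}

Setting $\lambda=0$ gives the classical formula. We will also prove it directly, without supermanifolds.

\begin{cor}[Chern-Gauss-Bonnet]\label{cor:CGB}
For every metric $g$ and every Morse function $h$ on $X$,
$$
(2\pi)^{-n/2}\int_X\Pf(R)=\Ind(\nabla h).
$$
\end{cor}

These four statements contain Theorems 1.1 and 1.2 and Corollaries 1.3 and 1.5 of~\cite{BE}.

The short intrinsic proofs of the formula include those of Chern~\cite{Chern} and of Mathai and Quillen~\cite{MQ} (see \cite[\S1.6]{BGV}), and the supersymmetric ones in \cite{BE,Lysov}. Kochan and \v Severa~\cite{KS} had earlier related integrals over $\SM(\R^{0|2},X)$ to $\chi(X)$. These proofs have two main steps. First, a transgression formula or a supersymmetry allows the integral to be deformed. Second, a limit is evaluated near the zeros of a vector field.

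The extrinsic proof of Allendoerfer~\cite{All} and Fenchel~\cite{Fen} (see \cite{AG}) applies only to submanifolds of Euclidean space, and the costly part has been the passage to arbitrary metrics. Allendoerfer and Weil~\cite{AW} made it by cutting $X$ into polyhedra, and one can also invoke Nash's embedding theorem~\cite{Nash56}. The work closest to ours is that of Nicolaescu~\cite{Nic}. He proves the formula by the Kac-Rice method for metrics built from Laplace eigenfunctions and then passes to a limit, which requires two-term asymptotics for spectral kernels. The version for vector bundles in~\cite{NS} uses either such asymptotics or the Narasimhan-Ramanan theorem.

Our proof is extrinsic and rests on two observations. The first is that the passage to arbitrary metrics needs only Nash's twist, a construction that takes one paragraph. The second is that the integral remains a mapping degree when the potential is included. It is therefore invariant because it is an integer, and its value is read off from the preimage of the origin. This removes both steps of the intrinsic proofs. We use no Bianchi identity, transgression form, Thom form or asymptotics at critical points, and no spectral theory or isometric embedding theorem takes their place. In exchange, the argument produces no explicit transgression form.

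The ingredients are not new. Lemma~\ref{lem:twist} is due to Nash~\cite{Nash54,Nash56} and appears in this form in \cite[\S2]{Pet}. Adding a tangent vector field to the Gauss map is the device of \cite[\S6]{MilnorT}. Gaussian averages of determinants are used to produce curvature in \cite[Ch.~12]{AT}. In physics, a substitution that makes a supersymmetric integral Gaussian is called a Nicolai map~\cite{Nicolai}, and its degree is interpreted as an index in~\cite{CG}. What we contribute is the proof that results from combining these ideas, which we have not seen in the literature.

\subsection{The Chern-Gauss-Bonnet Theorem as a degree}\label{sec:degree}

Fix an orthonormal basis of $T_xX$, and let $\phi^1,\dots,\phi^n$ and $\psi^1,\dots,\psi^n$ be anticommuting variables, regarded as the components of two odd tangent vectors. For $\omega$ in the exterior algebra they generate, let $[\omega]$ be the coefficient of $\phi^1\psi^1\cdots\phi^n\psi^n$. An orthogonal change of basis multiplies this monomial by $(\pm1)^2$, so $[\omega]$ does not depend on the basis. For a bilinear form $A$ and for the curvature tensor $R$, put
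$$
A(\phi,\psi)=A_{jk}\phi^j\psi^k,\qquad \cR=\tfrac14R_{jlkm}\,\phi^j\psi^k\phi^l\psi^m .
$$
Expanding the exponentials gives the sums over permutations that define the determinant and the Pfaffian:
\begin{equation}\label{eq:detpf}
\big[e^{A(\phi,\psi)}\big]=\det A,\qquad \big[e^{\cR}\big]\,\vol_g=\Pf(R).
\end{equation}
The proof concerns the ordinary integral
$$
I(g,h):=(2\pi)^{-n/2}\int_X e^{-|\nabla h|^2/2}\,\big[e^{\Hess h(\phi,\psi)+\cR}\big]\,\vol_g ,
$$
whose integrand also appears in \cite{MQ,BE}. In a chart, this integrand is a smooth function of $g$, $h$ and their first two derivatives. As $X$ is compact, $I$ is continuous in the $C^2$ topology.

Call a metric \emph{induced} if it equals $\langle df,df\rangle$ for some smooth map $f\colon X\to\R^N$. The following two lemmas are proved in Section~\ref{sec:gauss}.

\begin{lem}[Nash]\label{lem:twist}
For every metric $g$ there is a smooth symmetric tensor $q\ge0$ such that $g+\epsilon^2q$ is induced for all $\epsilon>0$.
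\end{lem}

\begin{lem}\label{lem:degree}
Let $g$ be induced by $f\colon X\to\R^N$, with normal bundle $\cN$. Then $I(g,h)$ is the degree of the proper map
$$
G\colon\cN\to\R^N,\qquad G(x,\nu)=\nabla h(x)+\nu .
$$
If $h$ is Morse, this degree is $\Ind(\nabla h)$.
\end{lem}

\begin{prop}\label{prop:main}
The function $I$ is constant, and its value is $\Ind(\nabla h)$ for every Morse function $h$.
\end{prop}

\begin{proof}
By the lemmas, $I(g+\epsilon^2q,h)$ is an integer for $\epsilon>0$, and it equals $\Ind(\nabla h)$ if $h$ is Morse. Letting $\epsilon\to0$ gives the same two statements for $I(g,h)$. A continuous integer-valued function on the convex set of pairs $(g,h)$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CGB}]
By \eqref{eq:detpf}, the left side is $I(g,0)$.
\end{proof}

\begin{ex}
Let $z$ be the height function on the unit sphere $S^2$. Then $|\nabla z|^2=1-z^2$ and $\Hess z=-zg$, so for all $t\in\R$
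$$
I(g,tz)=\int_{-1}^1e^{-t^2(1-z^2)/2}(1+t^2z^2)\,dz=z\,e^{-t^2(1-z^2)/2}\Big|_{-1}^{1}=2 .
$$
\end{ex}

\subsection{Notation and conventions}\label{sec:not}

Repeated indices are summed, $i=\sqrt{-1}$, and $\vol_g$ is the Riemannian density. We assume $n\ge1$, since for $n=0$ every quantity above counts the points of $X$. The sign of $R$ is chosen so that $R_{1212}$ is a sectional curvature in an orthonormal basis. The Pfaffian density is zero for odd $n$, and for $n=2p$ it is
$$
\Pf(R)=\frac{1}{4^p\,p!}\sum_{\sigma,\tau\in S_n}\sgn(\sigma\tau)\prod_{r=1}^pR_{\sigma(2r-1)\sigma(2r)\tau(2r-1)\tau(2r)}\ \vol_g .
$$
For a Morse function, $\Ind(\nabla h)=\sum_{dh(x)=0}\sgn\det\Hess_xh$. This does not involve the metric, because the Hessian at a critical point does not.

We use the following textbook facts.

\smallskip
\noindent\emph{The Gaussian integral.} Extend the inner product bilinearly and write $|b|^2=\langle b,b\rangle$. For $b\in\C^k$,
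\begin{equation}\label{eq:gaussian}
(2\pi)^{-k/2}\int_{\R^k}e^{-|y|^2/2+\langle y,b\rangle}\,dy=e^{|b|^2/2}.
\end{equation}
Comparing Taylor coefficients in $b$ shows that this also holds when the components of $b$ are even nilpotent elements of an exterior algebra.

\smallskip
\noindent\emph{The Gauss equation} \cite[Ch.~6]{doC}. If $f\colon X\to\R^N$ induces $g$, then the second fundamental form $B=\Hess f$ takes values in the normal bundle, and $R_{jlkm}=\langle B_{jk},B_{lm}\rangle-\langle B_{jm},B_{lk}\rangle$. Since $\phi^j\psi^k\phi^l\psi^m$ is antisymmetric in $k$ and $m$, this gives
\begin{equation}\label{eq:gauss}
\cR=\tfrac12|B(\phi,\psi)|^2 .
\end{equation}

\smallskip
\noindent\emph{The degree formula} \cite[Ch.~8]{Spivak}. Let $M$ be an oriented $N$-manifold without boundary and $G\colon M\to\R^N$ a proper smooth map. The sum of $\sgn\det dG$ over $G^{-1}(y)$ is the same integer $\deg G$ for all regular values $y$, and $\int_MG^*\omega=\deg G\int_{\R^N}\omega$ for every compactly supported $N$-form $\omega$. By cutting off and using dominated convergence, the equality holds whenever $\omega$ and $G^*\omega$ are both integrable.

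\smallskip
\noindent\emph{Morse's equality} \cite[\S\S5--6]{MilnorM}. Morse functions exist on $X$ and satisfy $\Ind(\nabla h)=\chi(X)$. As in \cite{BE}, this serves only to identify the common value as $\chi(X)$. It is not used for Proposition~\ref{prop:main} or Corollary~\ref{cor:CGB}.

\subsection{Outline of the paper}

Section~\ref{sec:gauss} proves the two lemmas, which finishes the proof of the Chern-Gauss-Bonnet formula. The rest translates the result into the language of the sigma model: Section~\ref{sec:sigma} computes the action, and Section~\ref{sec:part} deduces Theorems~\ref{thm1}--\ref{thm3}.

\section{Induced Metrics and the Gauss Map}\label{sec:gauss}

\subsection{Nash's twist}

\begin{proof}[Proof of Lemma \ref{lem:twist}]
In any chart, the squares $(dx^j+dx^k)^2$ with $j\le k$ form a basis of the symmetric $2$-tensors, and their sum is positive definite. After a linear change of coordinates this sum equals $g$ at a given point. The coefficients of $g$ in the basis are then $1$ at that point, hence positive on a neighborhood $U$. Cover $X$ by finitely many such $U$, and choose $\rho_U\in C^\infty_c(U)$ with $\sum\rho_U^2=1$. Expanding each $\rho_U^2\,g$ in its basis gives a finite sum
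$$
g=\sum_r a_r^2\,(du_r)^2,
$$
where $u_r\in C^\infty(U)$ and $a_r\in C_c^\infty(U)$ for some $U$ depending on $r$. Define $f_r\colon X\to\C=\R^2$ by $f_r=\epsilon\,a_r\,e^{iu_r/\epsilon}$, extended by zero. Then
$$
df_r=(\epsilon\,da_r+i\,a_r\,du_r)\,e^{iu_r/\epsilon},
$$
so the map $f=(f_r)$ induces $g+\epsilon^2\sum_r(da_r)^2$.
\end{proof}

\begin{rmk}
These maps shrink to a point as $\epsilon\to0$, and their second fundamental forms blow up. This does no harm, since $I$ sees only the induced metrics, which converge smoothly.
\end{rmk}

\subsection{The change of variables}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Since $g$ is positive definite, $f$ is an immersion. We identify $T_xX$ with its image, so that $\R^N=T_xX\oplus\cN_x$ and
$$
|G(x,\nu)|^2=|\nabla h(x)|^2+|\nu|^2 .
$$
In particular $G$ is proper.

A tangent vector to $\cN\subset X\times\R^N$ at $(x,\nu)$ is a pair $(v,\dot\nu)$. Sending it to $v+\dot\nu^\perp$, where $\dot\nu^\perp$ is the component in $\cN_x$, identifies $T_{(x,\nu)}\cN$ with $T_xX\oplus\cN_x=\R^N$. This orients $\cN$ and gives it a volume form, whose density is $d\nu\,\vol_g$. It also turns $dG$ into an endomorphism of $\R^N$ that restricts to the identity on $\cN_x$. For a tangent vector field $w$, differentiating $\langle\nu,w\rangle=0$ gives $\langle\dot\nu,w\rangle=-\langle\nu,B(v,w)\rangle$, and so
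$$
\langle dG(v,\dot\nu),w\rangle=\Hess h(v,w)-\langle\nu,B(v,w)\rangle .
$$
Thus $dG$ is block triangular, and
\begin{equation}\label{eq:jac}
\det dG=\det\big(\Hess h-\langle\nu,B\rangle\big).
\end{equation}

Apply the degree formula to the Gaussian form $(2\pi)^{-N/2}e^{-|y|^2/2}dy$. Its pullback is integrable because \eqref{eq:jac} is polynomial in $\nu$. Using \eqref{eq:detpf} and then \eqref{eq:gaussian}, we get
\begin{align*}
\deg G&=(2\pi)^{-N/2}\int_Xe^{-|\nabla h|^2/2}\int_{\cN_x}e^{-|\nu|^2/2}\,\big[e^{\Hess h(\phi,\psi)-\langle\nu,B(\phi,\psi)\rangle}\big]\,d\nu\,\vol_g\\
&=(2\pi)^{-n/2}\int_Xe^{-|\nabla h|^2/2}\,\big[e^{\Hess h(\phi,\psi)+|B(\phi,\psi)|^2/2}\big]\,\vol_g .
\end{align*}
By the Gauss equation \eqref{eq:gauss}, this is $I(g,h)$.

Finally, $G^{-1}(0)$ consists of the points $(x,0)$ with $\nabla h(x)=0$, and at these points \eqref{eq:jac} equals $\det\Hess h$. If $h$ is Morse, $0$ is therefore a regular value and $\deg G=\Ind(\nabla h)$.
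\end{proof}

\section{The $0|2$-Sigma Model}\label{sec:sigma}

We now write out the definitions from \cite{BE} and derive the formulas needed to compare $Z_X$ with $I$.

\subsection{Component fields and integration}

Let $\theta_1,\theta_2$ be the coordinates on $\R^{0|2}$; the integral $\int_{\R^{0|2}}$ takes the coefficient of $\theta_1\theta_2$. A chart on $X$ gives even coordinates $x^j,E^j$ and odd coordinates $\phi^j,\psi^j$ on $\SM(\R^{0|2},X)$ by
$$
\Phi^*x^j=x^j+\theta_1\phi^j+\theta_2\psi^j+\theta_1\theta_2E^j .
$$
Set $F^l=E^l-\Gamma^l_{jk}\phi^j\psi^k$, where the $\Gamma^l_{jk}$ are the Christoffel symbols. For a smooth function $u$ on $X$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
\begin{gathered}
\Phi^*u=u+\theta_1\,du(\phi)+\theta_2\,du(\psi)+\theta_1\theta_2\,Du,\\
Du:=\partial_ju\,E^j-\partial_j\partial_ku\,\phi^j\psi^k=du(F)-\Hess u(\phi,\psi).
\end{gathered}
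\end{equation}
Since $\Phi^*u$ does not depend on the chart, $\phi$, $\psi$ and $F$ transform as tangent vectors.

The canonical volume element on $\SM(\R^{0|2},X)$ is the coordinate Berezinian \cite{KS,BE}. The triangular substitution $E\mapsto F$ preserves it. So does a change of chart with Jacobian matrix $J$, since $x$ and $F$ each contribute $\det J$, while $\phi$ and $\psi$ each contribute $(\det J)^{-1}$. We may therefore compute it at each point in a chart that is orthonormal there. Fixing the constant factor, the integral is
\begin{equation}\label{eq:ber}
\int_{\SM(\R^{0|2},X)}\omega=i^n(2\pi)^{-n/2}\int_X\int_{T_xX}[\omega]\,dF\,\vol_g .
\end{equation}

\begin{rmk}
The total power of $2\pi$ in $Z_X$ is then $(2\pi)^{-n}$, as in \cite[\S1.1]{BE}. For even $n$, the sign $i^n$ amounts to ordering the odd variables as $\phi^1\cdots\phi^n\psi^1\cdots\psi^n$. For odd $n$ the partition function will be zero, so the factor does not matter.
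\end{rmk}

\subsection{The action functional}

The kinetic term is defined by
$$
\|T\Phi\|^2=\Phi^*(g_{jk})\,(\partial_{\theta_1}\Phi^*x^j)\,(\partial_{\theta_2}\Phi^*x^k).
$$
Lemma~\ref{lem:twist} lets us evaluate it without expanding the curvature in coordinates.

\begin{lem}\label{lem:action}
We have $\cS_h=\frac12|F|^2+\cR-\langle\nabla h,F\rangle+\Hess h(\phi,\psi)$.
\end{lem}

\begin{proof}
The terms containing $h$ are $-Dh$, by \eqref{eq:taylor}, so let $h=0$. In the coordinates $(x,\phi,\psi,E)$, both sides depend continuously on $g$ and its first two derivatives. By Lemma~\ref{lem:twist} we may thus assume that $g$ is induced by a map $f$. The chain rule and \eqref{eq:taylor} give
$$
\|T\Phi\|^2=\langle\partial_{\theta_1}\Phi^*f,\ \partial_{\theta_2}\Phi^*f\rangle=\langle df(\phi)+\theta_2Df,\ df(\psi)-\theta_1Df\rangle,
$$
whose $\theta_1\theta_2$-coefficient is $|Df|^2$. Now $Df=df(F)-B(\phi,\psi)$ is the sum of a tangent and a normal vector. Hence $\cS_0=\frac12|F|^2+\frac12|B(\phi,\psi)|^2$, and \eqref{eq:gauss} finishes the proof.
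\end{proof}

\section{The Partition Function}\label{sec:part}

Let $h\in C^\infty(X)$ and $\lambda\in\C$. By Lemma~\ref{lem:action} and \eqref{eq:gaussian}, the fiber integral in \eqref{eq:ber} is
\begin{equation}\label{eq:fiber}
\begin{aligned}
i^n(2\pi)^{-n/2}\int_{T_xX}\big[e^{-\cS_{\lambda h}}\big]\,dF
&=i^n\,e^{\lambda^2|\nabla h|^2/2}\,\big[e^{-\lambda\Hess h(\phi,\psi)-\cR}\big]\\
&=e^{\lambda^2|\nabla h|^2/2}\,\big[e^{-i\lambda\Hess h(\phi,\psi)+\cR}\big].
\end{aligned}
\end{equation}
The second equality holds because the substitution $\phi\mapsto i\phi$ multiplies the top coefficient by $i^n$.

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Integrating \eqref{eq:fiber} over the compact manifold $X$ shows that $Z_X(g,\lambda h)$ is an entire function of $\lambda$, and that $Z_X(g,ith)=I(g,th)$ for real $t$. By Proposition~\ref{prop:main}, this entire function is constant on the imaginary axis, hence on $\C$. By the same proposition, its value depends on neither $g$ nor $h$, and equals $\Ind(\nabla h)$ when $h$ is Morse.
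\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
At $\lambda=0$, formula \eqref{eq:fiber} says that the fiber integral of $\exp(-\cS_0)$ is the density $[e^{\cR}]\,\vol_g=\Pf(R)$. Corollary~\ref{cor:CGB} and Morse's equality now give $Z_X(g,0)=\chi(X)$.
\end{proof}

\begin{rmk}
The localization argument in \cite{BE} uses the decaying factor $e^{-\lambda^2|\nabla h|^2/2}$, which by \eqref{eq:fiber} corresponds to an imaginary coupling in the action. Theorem~\ref{thm2} covers both that coupling and the real one.
\end{rmk}

\end{document}
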